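# On the minimax cost of calibration in weight quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post-training quantization compresses the weights of a linear layer under a quadratic distortion whose matrix is the covariance of the layer's inputs. Known rate–distortion limits take this matrix as given, whereas in practice it is estimated from $n$ calibration vectors. We determine what the estimation costs for Gaussian weights and inputs of dimension $p$. We first derive the exact out-of-sample distortion of GPTQ and WaterSIC, and show that biased step sizes make the excess rate of WaterSIC diverge as $p/n\to1$. We then find the minimax regret over all quantizers, for every $n$ and $p$ and with no high-rate assumption. It is infinite for $n\le p+1$, and below $0.73$ bit per weight for every $n\ge p+2$. Reverse waterfilling on a rescaled Cholesky estimate attains it. Finally, over covariances of effective dimension at most $r$, the minimax regret is finite exactly when $n\ge r+2$. It equals $\{1+o(1)\}r(r+1)/(4n)$ nats per row when $r/n\to0$, uniformly in $p$.

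**Contents.** 1 Introduction · 2 Successive Rounding · 3 Optimal Quantization · 4 Examples · 5 Appendix

## 1 Introduction

Quantizing the weights of a trained network is a standard way to reduce its memory footprint. Most methods treat one linear layer at a time. A row $w$ of the weight matrix is replaced by $\hat w$, and the damage is measured by $(w-\hat w)^T\Sigma(w-\hat w)$, where $\Sigma$ is the second moment matrix of the inputs to the layer. Since $\Sigma$ is unknown, it is estimated from a calibration sample. This paper asks how many extra bits this forces on the best possible quantizer.

The theory for a given matrix is well developed. The GPTQ algorithm of Frantar et al. (2023) rounds the coordinates one after another and feeds each error forward. Chee et al. (2023) showed that its feedback is optimal among linear rules, and Birnick (2025) and Chen et al. (2025) identified it with Babai's nearest plane algorithm. Zhang et al. (2025) bounded its error in terms of the calibration matrix. Lifar et al. (2026) and Ordentlich and Polyanskiy (2026) compared it with the rate–distortion limit. Their algorithm WaterSIC gives each coordinate its own step size, and at high rate it comes within $0.255$ bit per weight of that limit for every $\Sigma$. Kronecker-factored distortions were treated by Birnick and Saab (2026), and random rotations by Li (2026). Harbuzova, Ordentlich and Polyanskiy (2026) bounded the cost of hiding $\Sigma$ from the decoder when the encoder knows it. The influence of the calibration sample has been examined empirically (Williams and Aletras, 2024). There is also a minimax theory of quantizers designed from data (Bartlett, Linder and Lugosi, 1998), but in it the source is unknown and the distortion is known.

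These results leave open the limit when neither side knows $\Sigma$. To our knowledge no lower bound accounts for a finite calibration sample, and it was not known how much of the $0.255$ bit guarantee survives estimation. We answer both questions in the Gaussian model. Our results are the following.

- We give exact finite-sample formulas for the distortion of GPTQ and WaterSIC on new inputs. When $p/n\to y<1$, WaterSIC loses a further $-\{1+y^{-1}\log(1-y)\}/2$ nats per weight, which is unbounded as $y\to1$. A deterministic correction of its step sizes keeps the loss below half a nat.
- We determine the minimax regret over all quantizers for every $n$ and $p$. At high rate the problem reduces to estimating $\Sigma^{-1}$ under entropy loss, where the minimax rule is classical (James and Stein, 1961; Krishnamoorthy and Gupta, 1989). At lower rates some directions receive no bits, and the invariance behind that theory is lost. We prove a matrix inequality which shows that the same value is nevertheless attainable at all rates.
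- We show that an effective dimension can replace $p$, both in the threshold for finite regret and in the leading constant. This covers $p>n$ and needs no eigenvalue gap. It rests on a second deterministic inequality, which controls waterfilling under relative perturbations of $\Sigma$.

Section 2 sets up the model and analyses the two algorithms. Section 3 contains the minimax theorems, and Section 4 works out three covariance structures. The proofs are collected in the Appendix.

## 2 Successive Rounding

Let $w\sim N(0,I_p)$ be a row of the weight matrix, as in Lifar et al. (2026). Let $X$ be a $p\times n$ matrix, independent of $w$, whose columns are independent $N(0,\Sigma)$ vectors, and put $S_n=XX^T/n$. Until Section 3.2 we take $\Sigma$ positive definite.

A *quantizer* is a possibly randomized rule, not depending on $\Sigma$, that produces $\hat w$ from $(w,X,U)$. Here $U$ is a seed that is independent of $(w,X)$ and shared with the decoder. The rate, in nats per row, and the distortion are
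$$R=I(w;\hat w\mid X,U),\qquad D=E\,(w-\hat w)^T\Sigma(w-\hat w).$$
Mutual information is the usual measure of code length when many rows are encoded together (Berger, 1971). Conditioning on $X$ lets the decoder use the calibration data free of charge, which only strengthens our lower bounds.

Define the error matrix $K=E\{(w-\hat w)(w-\hat w)^T\mid X\}$. It is a function of $X$ that does not depend on $\Sigma$. Since the Gaussian law maximizes entropy for given second moments,
$$D=E\operatorname{tr}(\Sigma K),\qquad I(w;\hat w\mid U,X=x)\ge-\tfrac12\log\det K(x).\tag{2.1}$$
Any $K(x)$ with $0\prec K\preceq I$ is realized, with equality in (2.1), by the *Gaussian quantizer*
$$\hat w=(I-K)w+(K-K^2)^{1/2}z,$$
where $z\sim N(0,I_p)$ is independent of $(w,X,U)$.

For $A\succeq0$, let $A\vee I$ and $A\wedge I$ be obtained by replacing each eigenvalue $t$ by $\max(t,1)$ and $\min(t,1)$. Put
$$J(K,A)=\operatorname{tr}(AK)-\log\det K,\qquad K_*(A)=(A\vee I)^{-1},\qquad J_*(A)=\operatorname{tr}\varphi(A),$$
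where $\varphi(t)=t$ for $t\le1$ and $\varphi(t)=1+\log t$ for $t\ge1$. Over $0\prec K\preceq I$, the function $J(\cdot,A)$ has minimum $J_*(A)$, attained at $K_*(A)$; see Lemma 5.2.

Fix $\tau>0$, which selects a point of the rate–distortion curve by its slope. If $\Sigma$ is known, the least value of $R+D/(2\tau)$ is $J_*(\Sigma/\tau)/2$. It is attained by $K_*(\Sigma/\tau)$, that is, by reverse waterfilling at level $\tau$. We therefore define the regret of a quantizer as
$$\operatorname{Reg}(\Sigma)=R+\frac{D}{2\tau}-\frac12J_*(\Sigma/\tau).\tag{2.2}$$
If $R_\Sigma(\cdot)$ is the rate–distortion function for known $\Sigma$, then $R-R_\Sigma(D)\le\operatorname{Reg}(\Sigma)$. Thus the regret bounds the excess rate at the distortion actually achieved. The case $\tau\le\lambda_{\min}(\Sigma)$ is the *high-rate* regime.

We now describe the algorithms. For $n\ge p$, write $\Sigma=LL^T$ and $S_n=\hat L\hat L^T$ with lower triangular Cholesky factors. Let $\alpha_1,\dots,\alpha_p>0$ be step sizes depending on $X$, and let $U_1,\dots,U_p$ be independent and uniform on $[0,1)$. For $i=p,p-1,\dots,1$, take
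$$\hat w_i=\text{the point of }\alpha_i(\mathbb Z+U_i)\text{ nearest to }\ w_i+\sum_{j>i}\frac{\hat L_{ji}}{\hat L_{ii}}(w_j-\hat w_j).\tag{2.3}$$
Equal steps give GPTQ without damping or clipping, and $\alpha_i\propto1/\hat L_{ii}$ gives WaterSIC. The dither $U$ makes the rounding errors exactly uniform (Zamir and Feder, 1992). The sample enters (2.3) through the feedback and through the steps, and we consider the two in turn.

### 2.1 Effect of the estimated feedback

With equal steps only the feedback is estimated. If $\Sigma$ were known, the distortion would be $\alpha^2\sum_iL_{ii}^2/12$.

**Theorem 2.1.** *Let $n\ge p+1$ and $\alpha_1=\dots=\alpha_p=\alpha$, a constant. Then*
$$D=\frac{\alpha^2}{12}\sum_{i=1}^p\frac{n-1}{n-i}L_{ii}^2,\qquad E\,(w-\hat w)^TS_n(w-\hat w)=\frac{\alpha^2}{12}\sum_{i=1}^p\frac{n-i+1}{n}L_{ii}^2 .$$

The factor $(n-1)/(n-i)$ is the familiar inflation of the prediction error of least squares with $i-1$ Gaussian regressors (Breiman and Freedman, 1983). The error measured on the calibration sample moves in the opposite direction, so it is most optimistic in the coordinates that suffer most.

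### 2.2 Effect of the estimated step sizes

For constants $b_1,\dots,b_p>0$, consider the steps
$$\alpha_i^2=\frac{12\tau}{b_i\hat L_{ii}^2}.\tag{2.4}$$
WaterSIC corresponds to $b_1=\dots=b_p$. For $n\ge p+2$ define
$$c_i=\frac{n(n-1)}{(n-i)(n-i-1)},\qquad g_i=E\log\frac{\chi^2_{n-i+1}}{n},\qquad \rho(b)=\frac12\sum_{i=1}^p\Big(\frac{c_i}{b_i}-1+\log b_i+g_i\Big).$$

**Theorem 2.2.** *Let $n\ge p+2$ and $\tau\le\lambda_{\min}(\Sigma)$. The quantizer (2.3)–(2.4) has $D=\tau\sum_ic_i/b_i$ and*
$$0\le\operatorname{Reg}(\Sigma)-\frac p2\log\frac{2\pi e}{12}-\rho(b)\le\frac{D}{2\lambda_{\min}(\Sigma)} .$$

The right side vanishes as $\tau\to0$, and the regret then has two parts. The first is the $0.255$ bit per weight that scalar rounding loses even when $\Sigma$ is known. The second, $\rho(b)$, is the cost of calibration, and it does not depend on $\Sigma$.

### 2.3 Bias correction for WaterSIC

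WaterSIC is designed so that all rounding errors contribute equally to the distortion. On new inputs the $i$th contribution is multiplied by $c_i$, which grows from about $1$ to about $(1-p/n)^{-2}$. No common rescaling of the steps removes this imbalance, but the choice $b_i=c_i$ does. Put
$$\rho_{n,p}=\frac12\sum_{i=1}^p(\log c_i+g_i).\tag{2.5}$$

**Proposition 2.1.** *Let $n\ge p+2$.*

*(i) The minimum of $\rho(b)$ is $\rho_{n,p}$, and it is attained only at $b=c$. Every term of (2.5) is positive, and*
$$\frac{p(p+1)}{4(n-1)}\le\rho_{n,p}<\frac p2 .$$

*(ii) If $p/n\to y\in(0,1)$, then*
$$\frac{\rho_{n,p}}p\to\frac12\Big\{1+\frac{1-y}{y}\log(1-y)\Big\},\qquad \frac1p\min_{b_1=\dots=b_p}\rho(b)\to-\frac12\Big\{1+\frac{\log(1-y)}y\Big\}.\tag{2.6}$$

As $y\to1$, the first limit tends to half a nat and the second diverges. The correction only multiplies each step by a known number. It needs no further data and no further information at the decoder.

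## 3 Optimal Quantization

Proposition 2.1 optimizes over a small family, and only at high rate. One might hope to do better by damping $S_n$, shrinking its eigenvalues, reordering or rotating the coordinates, or using vector quantizers. We now allow all quantizers and all rates.

### 3.1 Minimax regret at all rates

Define
$$\hat\Sigma=\hat L\operatorname{diag}(c_1,\dots,c_p)\hat L^T .$$

**Theorem 3.1.** *For every $\tau>0$ and all $n,p\ge1$,*
$$\inf_{\text{quantizers}}\ \sup_{\Sigma\succ0}\operatorname{Reg}(\Sigma)=\begin{cases}\rho_{n,p},&n\ge p+2,\\ \infty,&n\le p+1.\end{cases}$$
*For $n\ge p+2$ the infimum is attained by the Gaussian quantizer with $K=K_*(\hat\Sigma/\tau)$. For any $s>0$, the value is unchanged if the supremum is restricted to $\Sigma\succeq sI$.*

One estimate $\hat\Sigma$ thus serves for all $\tau$. For every $\Sigma$, each resulting rate–distortion pair lies within $\rho_{n,p}$ of the curve for known $\Sigma$. By Proposition 2.1, this is less than $1/(2\log2)<0.73$ bit per weight even at $n=p+2$, while with one sample fewer no finite guarantee exists. The theorem also shows that, as $\tau\to0$, the corrected WaterSIC exceeds the minimax regret only by the rounding loss.

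**Remark 3.1.** The matrix $\hat\Sigma^{-1}$ is the best triangular-equivariant estimator of $\Sigma^{-1}$ under entropy loss, and $2\rho_{n,p}$ is its risk (Krishnamoorthy and Gupta, 1989). Our lower bound combines (2.1) with the Hunt–Stein argument (Kiefer, 1957). We write that argument out because we need it on a restricted parameter set and with infinite risks. The additional step is the upper bound outside the high-rate regime. It comes from Lemma 5.3, which shows that for every sample the loss from waterfilling on a wrong matrix is at most its high-rate value.

**Remark 3.2.** The lower bound also applies to a fixed distortion target. Suppose that a quantizer has $D\le p\tau$ whenever $\Sigma\succeq\tau I$. For such $\Sigma$ we have $J_*(\Sigma/\tau)/2=R_\Sigma(p\tau)+p/2$, so $R-R_\Sigma(p\tau)\ge\operatorname{Reg}(\Sigma)$. Its worst-case excess rate is therefore at least the value in Theorem 3.1.

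### 3.2 Effective dimension

The lower bound above uses matrices whose eigenvalues all exceed $\tau$. When the spectrum decays, most directions receive no bits, and it should not be necessary to learn them. We now allow singular $\Sigma$ and define
$$r_\tau(\Sigma)=\sum_{i=1}^p\min\{\lambda_i(\Sigma)/\tau,\,1\}.$$
This is the distortion of reverse waterfilling in units of the water level. For an integer $1\le r\le p$, let
$$V(n,p,r)=\inf_{\text{quantizers}}\ \sup_{\Sigma\succeq0:\ r_\tau(\Sigma)\le r}\operatorname{Reg}(\Sigma).$$

**Theorem 3.2.** *Let $\tau>0$ and $1\le r\le p$.*

*(i) $V(n,p,r)$ is finite if and only if $n\ge r+2$. In that case*
$$\rho_{n,r}\le V(n,p,r)\le\frac{nr}{n-r-1}.$$

*(ii) There is an absolute constant $C$ such that, for $n\ge8r$,*
$$\frac{r(r+1)}{4n}\le V(n,p,r)\le\Big(1+C\sqrt{\frac rn}\Big)\frac{r(r+1)}{4n}.$$

*Both upper bounds hold for the Gaussian quantizer with $K=K_*(S_n/\tau)$, which does not use $r$.*

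None of these bounds involves $p$. When $r=o(n)$, waterfilling on the sample covariance is asymptotically minimax, even if $S_n$ is singular or many eigenvalues sit at the water level.

**Remark 3.3.** If $p>r$ and $r/n$ stays away from zero, Theorem 3.2 gives bounds but not the exact constant. All our theorems assume independent Gaussian calibration vectors. The lower bounds carry over to any larger model. Lemmas 5.3 and 5.4 are deterministic, but the moment calculations in the upper bounds would have to be redone for dependent or heavy-tailed inputs.

## 4 Examples

### 4.1 $\Sigma=\sigma^2I_p$

Here the correct feedback is zero, and rounding each weight separately has distortion $p\sigma^2\alpha^2/12$. By Theorem 2.1, when $p/n\to y<1$, GPTQ multiplies this by $-y^{-1}\log(1-y)$ on new inputs and by $1-y/2$ on the calibration sample. At $y=1/2$, an apparent gain of 25% is a true loss of 39%.

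The limits (2.6) are the same for this and every other $\Sigma$. The table gives them in bits per weight, without the rounding loss.

| $y$ | 0.1 | 0.5 | 0.9 | 0.99 | $\to1$ |
|---|---|---|---|---|---|
| WaterSIC, best common scale | 0.039 | 0.279 | 1.124 | 2.634 | $\infty$ |
| Corrected steps (minimax) | 0.037 | 0.221 | 0.537 | 0.688 | 0.721 |

When calibration data are plentiful the uncorrected rule is nearly optimal. The correction matters when $n$ is comparable to $p$.

### 4.2 Low-rank case

If the inputs lie in an unknown subspace, the lower bound of Theorem 3.2(i) is exact.

**Proposition 4.1.** *For $1\le r\le p$ and $n\ge r+2$, the minimax regret over all $\Sigma\succeq0$ of rank at most $r$ equals $\rho_{n,r}$.*

### 4.3 Power-law spectrum

Let $\lambda_i(\Sigma)=i^{-\beta}$ with $\beta>1$, and let $\tau=k^{-\beta}$ with $k\le p$. Comparison with an integral gives $r_\tau(\Sigma)\le\beta k/(\beta-1)$. The rate for known $\Sigma$ is $(\beta/2)\sum_{i\le k}\log(k/i)\sim\beta k/2$. If $k\to\infty$ and $k/n\to0$, Theorem 3.2 shows that the ratio of the regret of $K_*(S_n/\tau)$ to this rate is at most
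$$\{1+o(1)\}\frac{\beta}{2(\beta-1)^2}\cdot\frac kn .$$
The sample only has to be large compared with the number of directions that receive bits.

## 5 Appendix

Write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $C$ for absolute constants. For a matrix $B$ similar to a positive definite matrix, put
$$\ell(B)=\operatorname{tr}B-\log\det B-p\ge0 .$$
Also put
$$\Lambda(A,\hat A)=J\{K_*(\hat A),A\}-J_*(A).$$
The Gaussian quantizer with $K=K_*(\hat A)$ has regret $\frac12E\Lambda(\Sigma/\tau,\hat A)$.

For $n\ge p$ we use Bartlett's decomposition (Anderson, 2003, Section 7.2), namely $X=LTO$. Here $O$ has orthonormal rows, is uniformly distributed, and is independent of $T$. The matrix $T$ is lower triangular with positive diagonal and independent entries, where $T_{ii}^2\sim\chi^2_{n-i+1}$ and $T_{ij}\sim N(0,1)$ for $i>j$. In particular $\hat L=LT/\sqrt n$.

**Lemma 5.1.** *For $i\le\min(p,n-1)$,*
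$$E\{T_{ii}^2(T^{-1}T^{-T})_{ii}\}=\frac{n-1}{n-i}.$$
*If $n\ge p+2$, then $nE(T^{-1}T^{-T})=\operatorname{diag}(c_1,\dots,c_p)$. If $n\in\{p,p+1\}$, then $E\|T^{-1}\|_F^2=\infty$.*

*Proof.* Let $T_{[i]}$ be the leading $i\times i$ block, and let $m_i=E\|T_{[i]}^{-1}\|_F^2$ with $m_0=0$. The $i$th row of $T^{-1}$ is
$$T_{ii}^{-1}\big(-z^TT_{[i-1]}^{-1},\,1,\,0,\dots,0\big),$$
where $z\sim N(0,I_{i-1})$, $T_{[i-1]}$ and $T_{ii}$ are independent. Hence $T_{ii}^2(T^{-1}T^{-T})_{ii}$ is independent of $T_{ii}$ and has mean $1+m_{i-1}$.

For $i\le n-2$ we have $ET_{ii}^{-2}=1/(n-i-1)$, so by induction
$$1+m_i=(1+m_{i-1})\frac{n-i}{n-i-1}=\frac{n-1}{n-i-1}.$$
This gives the first claim and the diagonal entries in the second. The off-diagonal entries vanish because conjugation by a diagonal sign matrix preserves the law of $T$. Finally, $ET_{pp}^{-2}=\infty$ when $n-p+1\le2$. $\square$

**Lemma 5.2.** *For $A\succeq0$ and $0\prec K\preceq I$,*
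$$J(K,A)-J_*(A)\ge\ell\{K(A\vee I)\},$$
*and both sides vanish at $K=K_*(A)$.*

*Proof.* Let $M=A\vee I$ and $B=M-A\succeq0$. Checking each eigenvalue gives $J_*(A)=\log\det M+p-\operatorname{tr}B$. Therefore
$$J(K,A)-J_*(A)=\ell(KM)+\operatorname{tr}\{(I-K)B\}.$$
The last term is nonnegative, and $(I-M^{-1})B=0$. $\square$

**Lemma 5.3.** *For $A,\hat A\succ0$, we have $\Lambda(A,\hat A)\le\ell(A\hat A^{-1})$.*

*Proof.* Since $K_*(\hat A)=\varphi'(\hat A)$,
$$\begin{aligned}\Lambda(A,\hat A)&=\operatorname{tr}\{\varphi(\hat A)-\varphi(A)+\varphi'(\hat A)(A-\hat A)\},\\ \ell(A\hat A^{-1})&=\operatorname{tr}\{\log\hat A-\log A+\hat A^{-1}(A-\hat A)\}.\end{aligned}$$
The function $\eta(t)=\varphi(t)-\log t$ has the nondecreasing derivative $\min(1-1/t,0)$, so it is convex. Let $(a_i,u_i)$ and $(\hat a_j,v_j)$ be orthonormal eigenpairs of $A$ and $\hat A$. As in Klein's trace inequality,
$$\ell(A\hat A^{-1})-\Lambda(A,\hat A)=\sum_{i,j}(u_i^Tv_j)^2\{\eta(a_i)-\eta(\hat a_j)-\eta'(\hat a_j)(a_i-\hat a_j)\}\ge0.\qquad\square$$

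**Lemma 5.4.** *Let $A,\hat A\succeq0$, $M=A\vee I$ and $\Delta=M^{-1/2}(\hat A-A)M^{-1/2}$. If $I+\Delta\succeq\kappa I$ for some $\kappa\in(0,1]$, then*
$$\Lambda(A,\hat A)\le\frac{\|\Delta\|_F^2}{2\kappa^2}.$$

*Proof.* Put $F=M^{1/2}K_*(\hat A)M^{1/2}$. Applying Lemma 5.2 at $A$ and at $\hat A$ gives
$$\Lambda(A,\hat A)\ge\ell(F),\qquad\Lambda(\hat A,A)\ge\ell(F^{-1}).$$
In the sum of the two left sides the determinants cancel:
$$\Lambda(A,\hat A)+\Lambda(\hat A,A)=\operatorname{tr}[\{K_*(\hat A)-K_*(A)\}(A-\hat A)]=-\operatorname{tr}\{(F-I)\Delta\}.$$
Let $\theta=1/\kappa\ge1$. Writing $\Lambda(A,\hat A)=\theta\Lambda(A,\hat A)-(\theta-1)\Lambda(A,\hat A)$, we obtain
$$\Lambda(A,\hat A)\le-\theta\operatorname{tr}\{(F-I)\Delta\}-\theta\ell(F^{-1})-(\theta-1)\ell(F).$$
Let $f_i$ be the eigenvalues of $F$, and let $\delta_i$ be the diagonal entries of $\Delta$ in a corresponding orthonormal eigenbasis. Then $\delta_i\ge\kappa-1$ and $\sum_i\delta_i^2\le\|\Delta\|_F^2$. The last bound equals $\sum_i\{-\theta\delta_i(f_i-1)-\Psi(f_i)\}$, where
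$$\Psi(f)=\theta(1/f+\log f-1)+(\theta-1)(f-\log f-1).$$
It remains to show that
$$-\theta\delta(f-1)-\Psi(f)\le\theta^2\delta^2/2\qquad(f>0,\ \delta\ge\kappa-1).\tag{5.1}$$
We have $\Psi(1)=0$ and
$$\Psi'(f)=(f-1)\Big\{1+\frac{(\theta-f)(1+f)}{f^2}\Big\}=\theta-1+\frac{f-\theta}{f^2}.$$
For $0<f\le\theta$, the first expression gives $\Psi(f)\ge(f-1)^2/2$, and (5.1) follows by completing the square. For $f\ge\theta$, the second gives $\Psi'(f)\ge\theta-1\ge-\theta\delta$. The left side of (5.1) is therefore nonincreasing on $[\theta,\infty)$, which completes the proof. $\square$

**Lemma 5.5.** *Let $A=\Sigma/\tau$, $\hat A=S_n/\tau$ and $r_\tau(\Sigma)\le r$, where $r\ge1$. Put $Q=\operatorname{tr}\{A(\hat A+I)^{-1}\}$. If $n\ge r+2$, then $EQ\le nr/(n-r-1)$. If $n\ge8r$, then $EQ^2\le Cr^2$.*

*Proof.* By scaling and rotation, take $\tau=1$ and $A=\operatorname{diag}(A_1,A_2)$, where $A_1$ contains the $k$ eigenvalues that are at least $1$. With $t=\operatorname{tr}A_2$ we have $k+t\le r$. Let $x\sim N(0,A)$ be independent of $X$. Then $Q$ is the conditional mean, given $X$, of
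$$x^T(\hat A+I)^{-1}x=\min_{u\in\mathbb R^n}\{n|u|^2+|x-Xu|^2\}.$$
Split the rows of $X$ and $x$ according to the two blocks. Choose $u=X_1^T(X_1X_1^T)^{-1}x_1$, or $u=0$ if $k=0$.

Then $X_1u=x_1$, and $H=|u|^2$ has Hotelling's law $\chi^2_k/\chi^2_{n-k+1}$, with independent numerator and denominator. Given $(X_1,x_1)$, the vector $x_2-X_2u$ is $N\{0,(1+H)A_2\}$. The minimum is thus at most
$$Y=nH+(1+H)\zeta,$$
where $\zeta$ is independent of $H$, $E\zeta=t$ and $E\zeta^2\le3t^2$. Since $EH=k/(n-k-1)$,
$$EQ\le EY=\frac{nk+(n-1)t}{n-k-1}\le\frac{nr}{n-r-1}.$$
If $n\ge8r$, then
$$EH^2=\frac{k(k+2)}{(n-k-1)(n-k-3)}\le\frac{12r^2}{n^2},$$
and Jensen's inequality gives $EQ^2\le EY^2\le Cr^2$. $\square$

### 5.1 Proof of Theorem 2.1

Consider (2.3) with general steps. Put $N=\hat L\operatorname{diag}(1/\hat L_{11},\dots,1/\hat L_{pp})$ and $\xi=N^T(w-\hat w)$. Then $\xi_i$ is the rounding error at step $i$. Given $(w,X,U_{i+1},\dots,U_p)$, it is uniform on $[-\alpha_i/2,\alpha_i/2]$. Hence, given $X$, the $\xi_i$ are independent of each other and of $w$.

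Since $\hat L^{-1}\Sigma\hat L^{-T}=nT^{-1}T^{-T}$, it follows that
$$D=\frac1{12}\sum_{i=1}^pE\{\alpha_i^2(N^{-1}\Sigma N^{-T})_{ii}\}=\frac n{12}\sum_{i=1}^pE\{\alpha_i^2\hat L_{ii}^2(T^{-1}T^{-T})_{ii}\}.\tag{5.2}$$
For equal steps, substitute $n\hat L_{ii}^2=L_{ii}^2T_{ii}^2$ and use Lemma 5.1. The second formula follows from $N^{-1}S_nN^{-T}=\operatorname{diag}(\hat L_{ii}^2)$ and $ET_{ii}^2=n-i+1$. $\square$

### 5.2 Proof of Theorem 2.2

The formula for $D$ follows from (2.4), (5.2) and Lemma 5.1.

Write $\hat w_i=\alpha_i(Z_i+U_i)$ with $Z\in\mathbb Z^p$. As $Z$ is a function of $(w,X,U)$, the rate is the conditional entropy $H(Z\mid X,U)$. Given $X$, the density of $\hat w$ at the point with coordinates $\alpha_i(z_i+u_i)$ is $P(Z=z\mid X,U=u)/\prod_i\alpha_i$. With $h$ denoting differential entropy, this gives
$$R=h(\hat w\mid X)-\sum_iE\log\alpha_i .$$
Given $X$, the error $w-\hat w$ is centred and independent of $w$, with covariance $K$. Therefore
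$$0\le h(\hat w\mid X)-\frac p2\log(2\pi e)\le\frac12E\log\det(I+K)\le\frac12E\operatorname{tr}K\le\frac D{2\lambda_{\min}(\Sigma)}.$$
By (2.4),
$$-2\sum_iE\log\alpha_i=\log\det(\Sigma/\tau)-p\log12+\sum_i(\log b_i+g_i).$$
Finally, $J_*(\Sigma/\tau)=p+\log\det(\Sigma/\tau)$ because $\Sigma\succeq\tau I$. Substitution in (2.2) gives the result. $\square$

### 5.3 Proof of Proposition 2.1

Each function $c_i/b_i+\log b_i$ has its unique minimum at $b_i=c_i$. This proves the first assertion.

We have $E\log\chi^2_m=\log2+\psi(m/2)$, where $\psi$ is the digamma function. Also
$$\psi(x+\tfrac12)-\log x=\int_0^\infty\Big\{\frac1t-\frac1{2\sinh(t/2)}\Big\}e^{-xt}\,dt\qquad(x>0).$$
The expression in braces lies between $0$ and $t/24$, because $1\le\sinh(u)/u\le e^{u^2/6}$. Hence
$$0\le g_i-\log\frac{n-i}n\le\frac1{6(n-i)^2}.\tag{5.3}$$
Consequently
$$\log c_i+g_i\ge\log\frac{n-1}{n-i-1}\ge\frac i{n-1},$$
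which gives positivity and the lower bound. Since $\sum_{j\ge2}j^{-2}<2/3$, (5.3) also gives
$$0\le2\rho_{n,p}-\sum_{i=1}^p\log\frac{n-1}{n-i-1}\le\frac19.\tag{5.4}$$
The sum in (5.4) decreases in $n$. At $n=p+2$, Stirling's inequality bounds it by
$$\log\frac{(p+1)^{p+1}}{(p+1)!}\le p+1-\tfrac12\log\{2\pi(p+1)\}<p-\tfrac19 .$$
Thus $\rho_{n,p}<p/2$.

For (ii), note that $\int_0^y\log(1-t)\,dt=-y-(1-y)\log(1-y)$. The first limit follows from (5.4) by a Riemann sum. A telescoping sum shows that the best common value of the $b_i$ is $p^{-1}\sum_ic_i=n/(n-p-1)$. For this value,
$$2\rho(b)=p\log\frac n{n-p-1}+\sum_ig_i,$$
and the second limit follows from (5.3). $\square$

### 5.4 Proof of Theorem 3.1

*Upper bound.* Let $n\ge p+2$. By Lemma 5.1,
$$E\operatorname{tr}(\Sigma\hat\Sigma^{-1})=\sum_i\frac{nE(T^{-1}T^{-T})_{ii}}{c_i}=p .$$
Also $-E\log\det(\Sigma\hat\Sigma^{-1})=\sum_i(\log c_i+g_i)$. Lemma 5.3 now gives, for every $\Sigma\succ0$ and $\tau>0$,
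$$\operatorname{Reg}(\Sigma)=\tfrac12E\Lambda(\Sigma/\tau,\hat\Sigma/\tau)\le\tfrac12E\ell(\Sigma\hat\Sigma^{-1})=\rho_{n,p}.$$

*Lower bound.* We may assume $s\ge\tau$. We may also assume $n\ge p$, since a quantizer is free to ignore samples. Fix a quantizer. If its error matrix is infinite or singular on a set of positive Lebesgue measure, then (2.1) shows that its regret is infinite. Otherwise, for $\Sigma=LL^T\succeq sI$, (2.1) gives
$$2\operatorname{Reg}(\Sigma)\ge E\,\ell\{L^TK(LTO)L/\tau\}.\tag{5.5}$$

Let $\mathcal G$ be the group of lower triangular matrices with positive diagonal, and let $\nu$ be a right Haar measure on it. The group is solvable and hence amenable. So there are compact sets $F_j$ of positive measure such that
$$\nu(F_jt\,\triangle\,F_j)/\nu(F_j)\to0\quad\text{for every }t\in\mathcal G;$$
see Bondar and Milnes (1981). Scalar matrices are central in $\mathcal G$, so multiplying $F_j$ by a positive number does not change this ratio. We may therefore assume that $LL^T\succeq sI$ for all $L\in F_j$.

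Put $\ell_m=\min(\ell,m)$ and $B(v,o)=v^TK(vo)v/\tau$. Average (5.5) over $L\in F_j$ with respect to $\nu$, and substitute $v=LT$. By right invariance,
$$\begin{aligned}2\sup_{\Sigma\succeq sI}\operatorname{Reg}(\Sigma)&\ge\frac1{\nu(F_j)}E\int_{F_jT}\ell_m\{T^{-T}B(v,O)T^{-1}\}\,\nu(dv)\\&\ge\frac1{\nu(F_j)}\int_{F_j}E\,\ell_m\{T^{-T}B(v,O)T^{-1}\}\,\nu(dv)-m\,E\frac{\nu(F_j\setminus F_jT)}{\nu(F_j)}.\end{aligned}$$
The last term tends to zero as $j\to\infty$, by bounded convergence. For fixed $v$, the matrix $B(v,O)$ is independent of $T$. Hence, for every $m$,
$$2\sup_{\Sigma\succeq sI}\operatorname{Reg}(\Sigma)\ge\mu_m:=\inf_{B\succ0}E\,\ell_m(T^{-T}BT^{-1}).$$

We claim that $\mu:=\lim_m\mu_m$ is at least $\inf_{B\succ0}E\ell(T^{-T}BT^{-1})$. Suppose $\mu<\infty$, and choose $B_m$ attaining $\mu_m$ to within $1/m$. If a subsequence of $(B_m)$ left every compact subset of the positive definite cone, then $\ell_m(T^{-T}B_mT^{-1})$ would tend to infinity along it for every $T$. This contradicts Fatou's lemma. So a subsequence converges to some $B\succ0$, and Fatou's lemma gives $E\ell(T^{-T}BT^{-1})\le\mu$, as claimed.

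It remains to minimize
$$E\ell(T^{-T}BT^{-1})=E\operatorname{tr}(BT^{-1}T^{-T})-\log\det B+\sum_iE\log T_{ii}^2-p .$$
If $n\in\{p,p+1\}$, Lemma 5.1 shows that this is infinite for every $B\succ0$. If $n\ge p+2$, the same lemma shows that the minimum is attained at $B=\operatorname{diag}(n/c_i)$ and equals $2\rho_{n,p}$. $\square$

### 5.5 Proof of Theorem 3.2

*Lower bounds.* Consider $\Sigma=\operatorname{diag}(\Sigma_1,0)$ with $\Sigma_1\succ0$ of size $r$. Then $r_\tau(\Sigma)\le r$ and $J_*(\Sigma/\tau)=J_*(\Sigma_1/\tau)$.

A quantizer in dimension $p$ yields one in dimension $r$: pad the calibration vectors with zeros, pad the weights with independent standard normal variables, and keep the first $r$ coordinates of the output. The distortion is unchanged, and the mutual information does not increase. By Theorem 3.1, $V(n,p,r)$ is infinite for $n\le r+1$ and at least $\rho_{n,r}$ otherwise. Proposition 2.1 gives $\rho_{n,r}\ge r(r+1)/(4n)$.

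*Upper bound in (i).* Let $A=\Sigma/\tau$ and $\hat A=S_n/\tau$. Define $\Delta$ as in Lemma 5.4 and $Q$ as in Lemma 5.5. We have $K_*(\hat A)\preceq2(\hat A+I)^{-1}$ and
$$-\log\det K_*(\hat A)\le J_*(\hat A)\le J\{K_*(A),\hat A\}=J_*(A)+\operatorname{tr}\Delta .$$
Therefore
$$0\le\Lambda(A,\hat A)\le2Q+\operatorname{tr}\Delta.\tag{5.6}$$
Since $E\Delta=0$, Lemma 5.5 gives $\operatorname{Reg}(\Sigma)\le EQ\le nr/(n-r-1)$.

*Upper bound in (ii).* Put $\Gamma=A\wedge I$, so that $\|\Gamma\|\le1$ and $\operatorname{tr}\Gamma\le r$. Then $\Delta=\hat\Gamma-\Gamma$, where $\hat\Gamma$ is the sample covariance of $n$ independent $N(0,\Gamma)$ vectors. Gaussian fourth moments give
$$E\|\Delta\|_F^2=\frac{(\operatorname{tr}\Gamma)^2+\operatorname{tr}\Gamma^2}n\le\frac{r(r+1)}n,\qquad E(\operatorname{tr}\Delta)^2=\frac{2\operatorname{tr}\Gamma^2}n\le\frac{2r}n .$$
Koltchinskii and Lounici (2017) proved that, for every $q\ge1$,
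$$(E\|\hat\Gamma-\Gamma\|^q)^{1/q}\le C_q\max\Big\{\Big(\frac{\|\Gamma\|\operatorname{tr}\Gamma}n\Big)^{1/2},\frac{\operatorname{tr}\Gamma}n\Big\},$$
where $C_q$ depends only on $q$. Taking $q=2$ and $q=6$, we obtain
$$(E\|\Delta\|^2)^{1/2}\le C\sqrt{r/n},\qquad P(\|\Delta\|>1/2)\le C(r/n)^3.\tag{5.7}$$
Each entry of $\Delta$ is a polynomial of degree two in Gaussian variables. Hypercontractivity (Janson, 1997, Chapter 5) gives $(E\Delta_{ij}^4)^{1/2}\le9E\Delta_{ij}^2$. By Minkowski's inequality,
$$(E\|\Delta\|_F^4)^{1/2}\le9E\|\Delta\|_F^2.\tag{5.8}$$

On the event $\|\Delta\|\le1/2$, apply Lemma 5.4 with $\kappa=1-\|\Delta\|$, noting that $\kappa^{-2}\le1+6\|\Delta\|$. The Cauchy–Schwarz inequality, (5.7) and (5.8) give
$$E\{\Lambda(A,\hat A);\|\Delta\|\le1/2\}\le\tfrac12E\{\|\Delta\|_F^2(1+6\|\Delta\|)\}\le\Big(1+C\sqrt{\frac rn}\Big)\frac{r(r+1)}{2n}.$$
On the complement, (5.6), Lemma 5.5 and (5.7) give
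$$E\{\Lambda(A,\hat A);\|\Delta\|>1/2\}\le\{E(2Q+\operatorname{tr}\Delta)^2\}^{1/2}P(\|\Delta\|>1/2)^{1/2}\le C\frac{r^2}n\sqrt{\frac rn}.$$
Adding the two bounds and dividing by two proves (ii). $\square$

### 5.6 Proof of Proposition 4.1

The lower bound in Section 5.5 used only matrices of rank $r$, so it applies here.

For the upper bound, let $\Sigma$ have rank $k\le r$. Almost surely $S_n$ has the same range as $\Sigma$. Apply Gram–Schmidt to the columns of the projector onto this range, discarding zero vectors, to obtain a $p\times k$ matrix $P$ with orthonormal columns. For fixed $\Sigma$ this matrix is almost surely constant. Hence the columns of $P^TX$ are independent $N(0,P^T\Sigma P)$ vectors, with $P^T\Sigma P\succ0$.

Let $K_0$ be the matrix of Theorem 3.1 computed from $P^TX$, and use the Gaussian quantizer with
$$K=PK_0P^T+I-PP^T.$$
Its regret equals that of $K_0$ in dimension $k$, and is zero if $k=0$. By Theorem 3.1 and Proposition 2.1(i), it is at most $\rho_{n,k}\le\rho_{n,r}$. $\square$
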